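\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{A short proof of the Lefschetz trace formula\\ for open adic spaces}
\author{Claude}
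\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mieda's fixed point formula for a correspondence on a
smooth separated quasi-compact adic space with no set-theoretical fixed point on
the boundary. The proof rests on a principle of unique continuation for
cohomology classes on the square of a compactification. This principle follows
from the overconvergence of constant sheaves, and replaces the localization of
K\"unneth isomorphisms in the original argument.
\end{abstract}

\section{Introduction}

The subject of this note is the Lefschetz trace formula for adic spaces which
need not be proper. Let us start from the classical argument for an endomorphism
$f$ of a proper smooth variety $X$. Poincar\'e duality turns $f^*$ into a
cohomology class on $X\times X$, the K\"unneth class, whose integral over the
diagonal is the trace of $f^*$. This class equals the cycle class of the graph of
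$f$, whose integral over the diagonal counts the fixed points. For a proper
endomorphism of an open smooth variety, the Lefschetz--Verdier formula
\cite[Expos\'e III]{SGA5} gives the same conclusion when $f$ extends to a
compactification without fixed points at infinity.

For adic spaces one has to be careful about what a fixed point at infinity is.
The translation $T\mapsto T+1$ of the closed unit disk has trace $1$, although its
graph misses the diagonal even after taking closures in the affine plane. What
goes wrong is that the unique boundary point of the disk is mapped to itself. Trace
formulas which take such points into account were obtained by Fujiwara
\cite[Theorem 2.2.8]{Fuj} in the algebraizable case, by Huber
\cite[Theorem 6.3]{HubSwan} for curves, and by Mieda \cite{Mie} in general.

We state Mieda's theorem first for endomorphisms. Let $k$ be an algebraically
closed non-archimedean field and $\ell$ a prime different from its residue
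characteristic. Let $X$ be a smooth separated adic space of finite type and pure
dimension $d$ over $k$, and $j\colon X\hookrightarrow\Xb$ a dense compactification.
Let $f\colon X\to X$ be a proper $k$-morphism with an extension
$\overline f\colon\Xb\to\Xb$.

\begin{thm}[{\cite[Theorem 1.1]{Mie}}]\label{thm:intro}
If $\overline f(x)\neq x$ for all $x\in\Xb\setminus X$, then
\[
 \Tr\bigl(f^*;R\Gamma_c(X,\Z/\ell^n\Z)\bigr)=\#\Fix f .
\]
For $k$ of characteristic $0$, one also has
$\sum_i(-1)^i\Tr(f^*;H^i_c(X,\Q_\ell))=\#\Fix f$.
\end{thm}

We will prove the full version for correspondences \cite[Theorem 3.13]{Mie}; see
Theorem \ref{thm:main} and Corollary \ref{cor:l-adic}. The idea is as follows. Put
$\F=q^*j_!\Z/\ell^n\Z(d)[2d]$, where $q\colon\Xb\times\Xb\to\Xb$ is the second
projection. Call a product of two quasi-compact open subsets of $\Xb$ a \emph{box}.
We observe that
\begin{quote}
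\emph{on any union of boxes, a cohomology class of $\F$ is determined by its
restriction to the part lying in $X\times\Xb$.}
\end{quote}
Let $\Omega$ be the union of all boxes which miss the boundary of the graph. The
graph is closed in $\Omega$, so its cycle class is defined on $\Omega$. The
hypothesis implies that $\Omega$ contains the diagonal of $\Xb$. The cycle class
and the K\"unneth class agree on $X\times\Xb$, hence on $\Omega$, hence on the
diagonal. This is the trace formula.

The closest earlier argument is Mieda's own. He works with two complexes,
$j_*\Lambda\boxtimes j_!\Lambda$ and $(j\times1)_*(1\times j)_!\Lambda$, where
$\Lambda=\Z/\ell^n\Z$. They are not isomorphic in general. He proves K\"unneth
formulas to compare their cohomology, extends the comparison to cohomology with
various supports, enlarges the graph by products of closed constructible sets,
and transports the cycle class from one complex to the other
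\cite[3.4--3.7, 3.15--3.17, 3.19--3.25]{Mie}. Here there is only one complex, no
class is transported, and those steps give way to Proposition
\ref{prop:continuation}. Some ideas are retained from \cite{Mie}. Products of
subsets of $\Xb$ are central there too, and our $\Omega$ is a counterpart of the
complement of the set added to the graph. Proposition \ref{prop:kunneth} is a form
of \cite[Proposition 3.9]{Mie}, and the specialization argument in Lemma
\ref{lem:diagonal} comes from \cite[Lemma 3.18]{Mie}. We prove these statements in
full. The overconvergence of constant sheaves (Lemma \ref{lem:overconv}) is well
known; see \cite[\S2.6]{Hub} and \cite[Lemma 10.3]{Zav}.

Recently Abe and Yu \cite{AY} extended the formula to Zariski-constructible
coefficients in characteristic $0$. They use the categorical traces of Lu and Zheng
\cite{LZ}, the formalism of Bhatt and Hansen \cite{BH}, and resolution of
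singularities. We use none of these tools, and we do not recover their extension.

The note is arranged as follows. Section 2 lists the foundational results that we
need and recalls the definitions of the two sides of the formula. Section 3
contains the proof.

\bigbreak
\noindent{\bfseries Notation}\quad
We put $S=\Spa(k,k^+)$, where $k^+$ is the valuation ring of $k$, and
$\Lambda=\Z/\ell^n\Z$. Products of spaces are taken over $S$, and $p$, $q$ denote
the first and second projections. Sheaves are \'etale sheaves of
$\Lambda$-modules, tensor products are derived, and $K\tw{i}$ stands for
$K(i)[2i]$. For a complex $L$ of $\Lambda$-modules, $L_Y$ is the constant complex
on $Y$. We write $x\succeq y$ when $y$ lies in the closure of $\{x\}$.

\section{Cohomology and correspondences}

\subsection{Base change, duality and Gysin maps}

Let $P$ be a pseudo-adic space proper over $S$. Its underlying space is spectral
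and of finite dimension (\cite[\S1.8]{Hub}, \cite[Lemma 3.7]{Zav}), and the
generalizations of any point form a chain \cite[Lemma 1.1.10]{Hub}. In a spectral
space, a filtered family of non-empty quasi-compact open subsets has non-empty
intersection; we refer to this as \emph{compactness}.

We use the following results from \cite{Hub}. In (B) and (C), $Z$ is smooth,
separated, of finite type and of pure dimension $e$ over $S$.

\begin{itemize}
\item[(A)] \emph{Base change} \cite[Theorem 4.3.1]{Hub}. Let $U,V\subset P$ be
quasi-compact open subsets and $\G$ a sheaf on $V$. For the projections of
$U\times V$, the natural map $R\Gamma(V,\G)_U\to Rp_*q^*\G$ is an isomorphism.

\item[(B)] \emph{Finiteness} \cite[Proposition 5.5.8, Theorems 5.5.9, 6.2.2]{Hub}.
The groups $H^i_c(Z,\Lambda)$ are finite. For $L\in D^b(\Lambda)$ we have
$R\Gamma_c(Z,\Lambda)\otimes L=R\Gamma_c(Z,L_Z)$, and this lies in degrees
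$[0,2e]$ if $L$ is a module. Consequently $R\Gamma_c(Z,\Lambda)$ is perfect.

\item[(C)] \emph{Duality} \cite[Theorems 7.3.4, 7.5.3]{Hub}. Smooth separated
morphisms of finite type and pure relative dimension have trace maps, compatible
with base change and composition. Let
$\Tr_Z\colon R\Gamma_c(Z,\Lambda\tw e)\to\Lambda$ be that of $Z\to S$. For
$K\in D^+(Z,\Lambda)$ and $L\in D^b(\Lambda)$, the following map is bijective:
\[
 \Hom\bigl(K,L_Z\tw e\bigr)\longrightarrow\Hom\bigl(R\Gamma_c(Z,K),L\bigr),
 \qquad s\longmapsto(\Tr_Z\otimes\id_L)\circ R\Gamma_c(Z,s).
\]
\end{itemize}

Let $Y$ be separated, of finite type and of pure dimension $d$ over $S$. Suppose
that $Y$ is generically smooth, that is, its singular locus has dimension less
than $d$. Then $Y$ and its smooth locus have the same $H^{2d}_c$, which allows one
to define $\Tr_Y$. For an $S$-morphism $h\colon Y\to Z$, there is by (C) a unique
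map
\[
 t_h\colon Rh_!\Lambda\longrightarrow\Lambda\tw{e-d}
 \qquad\text{with}\qquad \Tr_Z\circ R\Gamma_c(Z,t_h\tw d)=\Tr_Y .
\]
It is the adjoint of the Gysin map of \cite[\S2.1]{Mie}. We write $h_*$ for the
map that $t_h$, or a twist of it, induces on $R\Gamma_c$. By uniqueness,
$(h'\circ h)_*=h'_*\circ h_*$, and for smooth $h$ the map $t_h$ is a twist of the
trace map of $h$.

\subsection{Correspondences and their classes}\label{subsec:corr}

The following data are fixed for the rest of the note. Let $X$ and $\Gamma$ be
separated adic spaces of finite type and pure dimension $d$ over $S$, with $X$
smooth and $\Gamma$ generically smooth. Let
$\gamma=(\gamma_1,\gamma_2)\colon\Gamma\to X\times X$ be an $S$-morphism such that
$\gamma_1$, and therefore $\gamma$, is proper. Put $C=\gamma(\Gamma)$, and let
$\Fix\gamma$ be the fiber product of $\gamma$ and the diagonal
$\delta\colon X\to X\times X$.

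\begin{defn}\label{defn:sides}
The action of $\gamma$ on $R\Gamma_c(X,\Lambda)$ is
$\gamma^*=\gamma_{2*}\circ\gamma_1^*$. The cycle class
$\cl(\gamma)\in H^0_C(X\times X,\Lambda\tw d)$ is the composite
\[
 \Lambda_C\longrightarrow R\gamma_*\Lambda\xrightarrow{\ t_\gamma\ }\Lambda\tw d .
\]
When $\Fix\gamma$ is proper over $S$, the number $\#\Fix\gamma$ is the image of
$\cl(\gamma)$ under
\[
 H^0_C(X\times X,\Lambda\tw d)\xrightarrow{\ \delta^*\ }
 H^0_{\delta^{-1}(C)}(X,\Lambda\tw d)\longrightarrow
 H^0_c(X,\Lambda\tw d)\xrightarrow{\ \Tr_X\ }\Lambda .
\]
\end{defn}

Equivalently, $\#\Fix\gamma$ is obtained by applying $\delta^*t_\gamma$ and then
$\Tr_X$ to the element $1$ of
$H^0(\Fix\gamma,\Lambda)=H^0_c(X,\delta^*R\gamma_*\Lambda)$. These are the
definitions of \cite[2.6, 2.7, 2.13]{Mie}. For $\gamma=(f,\id)$ they give $f^*$
and $\#\Fix f$.

We also fix a compactification of $\gamma$. It consists of dense open immersions
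$j\colon X\hookrightarrow\Xb$ and $\Gamma\hookrightarrow\Gb$ into pseudo-adic
spaces proper over $S$, and a proper $S$-morphism
$\gb=(\gb_1,\gb_2)\colon\Gb\to\Xb\times\Xb$ extending $\gamma$. As $\Gamma$ is
proper over $X$, it is closed in $\gb_1^{-1}(X)$. It is also dense there, so
\begin{equation}\label{eq:preimage}
 \gb^{-1}(X\times\Xb)=\Gamma .
\end{equation}

Let $\db$ be the diagonal morphism of $\Xb$, and put
\[
 \F=q^*j_!\Lambda\tw d\qquad\text{on }\Xb\times\Xb .
\]
Thus $\F|_{X\times X}=\Lambda\tw d$ and
$H^0(\Xb,\db^*\F)=H^0_c(X,\Lambda\tw d)$.

Let $\Omega\subset\Xb\times\Xb$ be an open subset containing $X\times X$ such that
$\gb^{-1}(\Omega)=\Gamma$. Then $C=\Omega\cap\gb(\Gb)$ is closed in $\Omega$, and
excision gives a map
\[
 H^0_C(X\times X,\Lambda\tw d)=H^0_C(\Omega,\F)\longrightarrow H^0(\Omega,\F).
\]
We denote the image of $\cl(\gamma)$ by $[\gamma]_\Omega$. This class is compatible
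with shrinking $\Omega$. By \eqref{eq:preimage}, it is defined for
$\Omega=X\times\Xb$.

\section{Proof of the trace formula}

\subsection{Unique continuation}

\begin{lem}\label{lem:overconv}
For $L\in D^+(\Lambda)$, the map $L_{\Xb}\to Rj_*L_X$ is an isomorphism.
\end{lem}

\begin{proof}
We may take $L$ to be a module. Let $\xi$ be a geometric point over $x\in\Xb$. The
strict localization of $\Xb$ at $\xi$ is the chain of generalizations of $x$,
viewed inside some $\Spa(K,K^+)$ with $K$ separably closed. Since $j$ is
quasi-compact, $(Rj_*L_X)_\xi=R\Gamma(T,L)$, where $T$ is the preimage of $X$ in
this chain \cite[Propositions 2.5.13, 2.6.1]{Hub}. Every quasi-compact open
neighborhood of $x$ meets $X$, so $T$ is non-empty by compactness. Being a
quasi-compact chain, $T$ has a point whose only neighborhood is $T$. Hence every
\'etale covering of $T$ splits, and $R\Gamma(T,L)=L$.
\end{proof}

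Recall that a box is a subset $U\times V=p^{-1}(U)\cap q^{-1}(V)$ of
$\Xb\times\Xb$, with $U$ and $V$ quasi-compact and open in $\Xb$.

\begin{prop}\label{prop:continuation}
Let $\Omega$ be a union of boxes and $\G$ a sheaf on $\Xb$. For every $i$, the
restriction map
\[
 H^i(\Omega,q^*\G)\longrightarrow H^i\bigl(\Omega\cap(X\times\Xb),q^*\G\bigr)
\]
is bijective.
\end{prop}

\begin{proof}
A finite intersection of boxes is a box. By the \v Cech spectral sequence, it is
therefore enough to treat $\Omega=U\times V$. Put $L=R\Gamma(V,\G)$. By (A), the
map in question is $H^i(U,L)\to H^i(U\cap X,L)$, which is bijective by Lemma
\ref{lem:overconv}.
\end{proof}

\subsection{The K\"unneth class}

The next statement is the classical part of the argument. It needs no hypothesis
on the boundary.

\begin{prop}\label{prop:kunneth}
There is a class $\kappa\in H^0(\Xb\times\Xb,\F)$ such that
\[
 \Tr_X(\db^*\kappa)=\Tr\bigl(\gamma^*;R\Gamma_c(X,\Lambda)\bigr)
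 \qquad\text{and}\qquad
 \kappa|_{X\times\Xb}=[\gamma]_{X\times\Xb}.
\]
\end{prop}

\begin{proof}
Put $A=R\Gamma_c(X,\Lambda)=R\Gamma(\Xb,j_!\Lambda)$, a perfect complex by (B). By
Lemma \ref{lem:overconv} and (C), the cup product followed by $\Tr_X$ identifies
$R\Gamma(\Xb,\Lambda\tw d)=R\Gamma(X,\Lambda\tw d)$ with the dual $A^\vee$. Define
$\kappa$ as the image of $\gamma^*\in\Hom(A,A)=H^0(A^\vee\otimes A)$ under the
external product
\[
 A^\vee\otimes A=R\Gamma(\Xb,\Lambda\tw d)\otimes R\Gamma(\Xb,j_!\Lambda)
 \longrightarrow R\Gamma(\Xb\times\Xb,\F).
\]
The external product restricts on the diagonal to the cup product. Its composite
with $\Tr_X\circ\db^*$ is thus the evaluation map $A^\vee\otimes A\to\Lambda$,
which defines the trace of endomorphisms of $A$. This gives the first equality.

For the second, use (A) and (C) to form the bijection
\[
 \Phi\colon H^0(X\times\Xb,\F)\cong H^0(X,A_X\tw d)\cong\Hom(A,A).
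\]
As $A$ is perfect, the middle group is $H^0(R\Gamma(X,\Lambda\tw d)\otimes A)$. In
these terms the first isomorphism is inverse to the external product, and the
second is induced by $R\Gamma(X,\Lambda\tw d)\cong A^\vee$. So
$\Phi(\kappa|_{X\times\Xb})=\gamma^*$ by construction.

It remains to compute $\Phi([\gamma]_{X\times\Xb})$. On $X\times\Xb$, the complex
$\F$ is the extension by zero of $\Lambda\tw d$ from $X\times X$, so its direct
image on $X$ is $Rp_!\Lambda\tw d$ for $p\colon X\times X\to X$. By the definition
of $\cl(\gamma)$, the class $[\gamma]_{X\times\Xb}$ corresponds to the map
\[
 s\colon\Lambda_X\longrightarrow R\gamma_{1*}\Lambda=Rp_!R\gamma_*\Lambda
 \xrightarrow{\ Rp_!(t_\gamma)\ }Rp_!\Lambda\tw d=A_X\tw d .
\]
By (C), its image under $\Phi$ is $(\Tr_X\otimes\id_A)\circ R\Gamma_c(X,s)$, that
is,
\[
 A\xrightarrow{\gamma_1^*}R\Gamma_c(\Gamma,\Lambda)
 \xrightarrow{\gamma_*}R\Gamma_c(X\times X,\Lambda\tw d)
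 =R\Gamma_c(X,\Lambda\tw d)\otimes A\xrightarrow{\Tr_X\otimes\id}A .
\]
The last arrow is $q_*$, because the trace map of $q\colon X\times X\to X$ is the
base change of $\Tr_X$. Since $q_*\circ\gamma_*=\gamma_{2*}$, the composite is
$\gamma^*$.
\end{proof}

\subsection{Restriction to the diagonal}

We can now state the theorem in its general form, for the data of
\S\ref{subsec:corr}. Put $\partial\Gamma=\Gb\setminus\Gamma$.

\begin{thm}[{\cite[Theorem 3.13]{Mie}}]\label{thm:main}
Suppose that $\gb_1(z)\neq\gb_2(z)$ for all $z\in\partial\Gamma$. Then
$\Fix\gamma$ is proper over $S$, and
\[
 \Tr\bigl(\gamma^*;R\Gamma_c(X,\Lambda)\bigr)=\#\Fix\gamma .
\]
\end{thm}

The hypothesis enters through the following lemma.

\begin{lem}\label{lem:diagonal}
Under the hypothesis of Theorem \ref{thm:main}, every $x\in\Xb$ has a
quasi-compact open neighborhood $U$ such that $U\times U$ does not meet
$\gb(\partial\Gamma)$.
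\end{lem}

\begin{proof}
Suppose not. By compactness of the spectral space $\partial\Gamma$, some point $z$
lies in all the sets $\partial\Gamma\cap\gb^{-1}(U\times U)$. Then $\gb_1(z)$ and
$\gb_2(z)$ are generalizations of $x$, so they are comparable. Say
$\gb_1(z)\succeq\gb_2(z)$; the other case is symmetric, as both $\gb_1$ and $\gb_2$
are closed maps. Since $\gb_1$ is closed, $z$ has a specialization $z'$ with
$\gb_1(z')=\gb_2(z)$. It lies in $\partial\Gamma$, it differs from $z$ by the
hypothesis, and it again satisfies $\gb_1(z')\succeq\gb_2(z')$. Repeating this step
produces an infinite chain of specializations in $\Gb$, which has finite
dimension. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis shows that $\Fix\gamma$ is the fiber product of $\gb$ and $\db$, so
it is proper over $S$.

Let $\Omega$ be the union of all boxes disjoint from $\gb(\partial\Gamma)$. It
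contains $X\times\Xb$ by \eqref{eq:preimage}, and $\db(\Xb)$ by Lemma
\ref{lem:diagonal}. As $\gb^{-1}(\Omega)=\Gamma$, the class $[\gamma]_\Omega$ is
defined. The classes $\kappa|_\Omega$ and $[\gamma]_\Omega$ agree on $X\times\Xb$
by Proposition \ref{prop:kunneth}, so they are equal by Proposition
\ref{prop:continuation}. Pulling back along $\db\colon\Xb\to\Omega$, we get
\[
 \Tr\bigl(\gamma^*;R\Gamma_c(X,\Lambda)\bigr)=\Tr_X(\db^*\kappa)
 =\Tr_X\bigl(\db^*[\gamma]_\Omega\bigr).
\]
Excision commutes with pull-back, and $\db^{-1}(C)=\delta^{-1}(C)$. Hence
$\db^*[\gamma]_\Omega$ is the image of $\delta^*\cl(\gamma)$ in
$H^0_c(X,\Lambda\tw d)$, and the last term is $\#\Fix\gamma$ by Definition
\ref{defn:sides}.
\end{proof}

Finally we let $n$ vary. The constructions of Section 2 commute with reduction of
coefficients, so the numbers $\#\Fix\gamma$ define an element of $\Z_\ell$. Put
\[
 H^i_c(X,\Q_\ell)=\Q_\ell\otimes_{\Z_\ell}\varprojlim_nH^i_c(X,\Z/\ell^n\Z).
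\]
In characteristic $0$ this is Huber's $\ell$-adic cohomology
\cite[Theorem 3.1]{HubComp}.

\begin{cor}\label{cor:l-adic}
Under the hypothesis of Theorem \ref{thm:main}, we have
\[
 \sum_{i=0}^{2d}(-1)^i\Tr\bigl(\gamma^*;H^i_c(X,\Q_\ell)\bigr)=\#\Fix\gamma .
\]
\end{cor}

\begin{proof}
This is the usual passage to the limit. Represent $R\Gamma_c(X,\Z/\ell^n\Z)$ by a
bounded complex $M_n$ of finite free $\Z/\ell^n\Z$-modules whose differentials
vanish modulo $\ell$. The quasi-isomorphisms $M_{n+1}/\ell^n\to M_n$ given by (B)
are then isomorphisms of complexes. So $M=\varprojlim M_n$ is a bounded complex of
finite free $\Z_\ell$-modules with $M/\ell^n=M_n$. All the $M_n$ are finite, so
cohomology and homotopy classes of endomorphisms commute with the limit. Thus
$H^i(M)=\varprojlim H^i(M_n)$, and the maps $\gamma^*$ come from one endomorphism
of $M$. Its trace is the left hand side, and is congruent to $\#\Fix\gamma$ modulo
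every $\ell^n$ by Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:intro} is the case $\gb=(\overline f,\id)$ of Theorem
\ref{thm:main} and Corollary \ref{cor:l-adic}.

\begin{rem}
Proposition \ref{prop:continuation} fails for general open subsets. For the
translation of the disk, the complement $\Omega'$ of $\gb(\partial\Gamma)$ contains
the diagonal. The classes $\kappa|_{\Omega'}$ and $[\gamma]_{\Omega'}$ agree on
$X\times\Xb$, but their integrals over the diagonal are $1$ and $0$. The
set-theoretical hypothesis is what allows us to separate the diagonal from
$\gb(\partial\Gamma)$ by boxes.
\end{rem}

\end{document}
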